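\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Destroying Linkedness by Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-linked if any $k$ disjoint pairs of vertices can be joined
by disjoint paths. Kobayashi and Yoshida \cite{KY} introduced the problem
of finding a largest induced subgraph that is not $k$-linked. They solved
it for $k=2$ and gave an additive approximation for larger $k$, leaving
its exact complexity open. We give a deterministic polynomial-time
algorithm for every fixed $k$. More generally, for every pattern $P$ with
$h$ edges, we find a smallest vertex set whose deletion destroys
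$P$-linkedness in time $f(h)\,n^{O(h)}$. We obtain the same kind of bound
for edge-disjoint paths. With two different vertex costs, destroying
$k$-linkedness becomes NP-hard for every fixed $k\geq2$. For general
patterns, the exponent cannot be made independent of $h$ unless
$\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

How many vertices must fail before a network can no longer serve every
set of $k$ connection requests along disjoint routes? For $k=1$ the
answer is the vertex connectivity. For larger $k$ it measures the
robustness of linkedness, a notion central to the theory of graph minors
and disjoint paths \cite{RS,BT,TW}. We determine this number exactly.

A graph is \emph{$k$-linked} if it has at least $2k$ vertices and, for
all distinct vertices $s_1,t_1,\ldots,s_k,t_k$, it contains $k$
vertex-disjoint paths, the $i$th joining $s_i$ to $t_i$. It is
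\emph{weakly $k$-linked} if it contains edge-disjoint such paths for
every choice of terminals, distinct or not.

We work with a standard generalization \cite{KostochkaYu,FGTW}. A
\emph{pattern} $P$ is a loopless multigraph. A \emph{rooting} of $P$ in
a graph $G$ is an injection $\tau:V(P)\to V(G)$, and the vertices in its
image are the \emph{roots}. A \emph{$P$-linkage} for $\tau$ consists of
one $\tau(u)$--$\tau(v)$ path for each edge $uv$ of $P$. These paths
must be distinct and internally disjoint, and no root may be an internal
vertex. The graph $G$ is \emph{$P$-linked} if $|V(G)|\geq|V(P)|$ and
every rooting has a $P$-linkage. A matching with $k$ edges gives
$k$-linkedness. A cycle of length $k$ gives the $k$-ordered graphs, in
which any $k$ vertices lie on a cycle in any prescribed order.

A set $X\subseteq V(G)$ \emph{destroys} a property if $G-X$ does not have
it. A smallest such set is the complement of a largest induced subgraph
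without the property.

\paragraph*{Previous work and open problems.}
Jung \cite{Jung} and Larman and Mani \cite{LM} showed that sufficiently
high connectivity implies $k$-linkedness. Bollob\'as and Thomason
\cite{BT} obtained a linear bound, and Thomas and Wollan \cite{TW} showed
that $10k$-connectivity suffices. For fixed $k$, linkedness can be tested
in polynomial time with the disjoint paths algorithm of Robertson and
Seymour \cite{RS}. This does not solve the deletion problem, because the
number of deleted vertices is unbounded.

Kobayashi and Yoshida \cite{KY} introduced the deletion problem as a
common generalization of computing connectivity and testing linkedness.
They gave a polynomial-time algorithm for $k=2$ and an approximation with
additive error $8k-2$ for general $k$. They also proved that the problem
with \emph{prescribed} terminals is NP-hard already for $k=2$, and they
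studied edge-disjoint and directed variants. Their work leaves open
whether the exact problem is polynomial-time solvable for fixed $k\geq3$.
To our knowledge, this has not been settled for any such $k$.

\paragraph*{Our results.}
We settle it for every $k$. Table~\ref{tab:results} shows the resulting
classification.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
Property to destroy & Unit costs & General costs\\
\hline
$2$-linkedness & polynomial \cite{KY} & NP-hard\\
$k$-linkedness, fixed $k\geq3$ & polynomial & NP-hard\\
$P$-linkedness, $|E(P)|$ fixed & polynomial & NP-hard for some $P$\\
\hline
\end{tabular}
\caption{Complexity of vertex deletion. Entries without a citation are
proved in this paper.}
\label{tab:results}
\end{table}

\begin{theorem}[Unit costs]\label{thm:unit}
There is a computable function $f$ with the following properties. Let $G$
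be a graph on $n\geq2$ vertices.
\begin{itemize}
\item Given a pattern $P$ with $h\geq1$ edges and at most $n$ vertices, a
smallest vertex set destroying $P$-linkedness of $G$ can be found
deterministically in time $f(h)\,n^{O(h)}$. In particular, a largest
induced subgraph that is not $k$-linked can be found in time
$f(k)\,n^{O(k)}$.
\item Given $k\geq2$, a smallest vertex set destroying weak
$k$-linkedness of $G$ can be found deterministically in time
$f(k)\,n^{O(k)}$.
\end{itemize}
\end{theorem}

The pattern may have any number of isolated vertices. So $P$-linkedness
can be tested in polynomial time whenever $|E(P)|$ is bounded, even
though there may be exponentially many rootings. The next two results
limit possible extensions.

\begin{theorem}[General costs]\label{thm:weighted}
Fix $k\geq2$. It is NP-hard to find a minimum-cost vertex set destroying
$k$-linkedness, even if the input graph is $k$-linked and the costs take
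only two values, both positive integers at most $|V(G)|$.
\end{theorem}

\begin{theorem}[Dependence on the pattern]\label{thm:parameter}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no computable function $g$
for which $P$-linkedness can be tested in time $g(|E(P)|)\,n^{O(1)}$.
\end{theorem}

The patterns in Theorem~\ref{thm:parameter} have parallel edges. We do
not know whether destroying $k$-linkedness is fixed-parameter tractable
in $k$.

Our algorithms use a scheme of Cong, Xu and Zhao \cite{CXZ} for
destroying rigidity in the plane. Either the graph left by an optimum has
a vertex of small degree, or it has a well-connected part with a small
boundary. That part can be enlarged up to an important separator
\cite{Marx} of nearly minimum size, and such separators can be listed
\cite{Razgon}. We obtain the well-connected part from theorems of Thomas
and Wollan \cite{TW} and Huck \cite{Huck}, and we show by rerouting paths
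that enlarging it cannot create a linkage.

\paragraph*{Organization.}
Section~\ref{sec:preliminaries} collects facts about linkages and
separators. Section~\ref{sec:algorithms} proves Theorem~\ref{thm:unit},
and Section~\ref{sec:hardness} proves Theorems~\ref{thm:weighted}
and~\ref{thm:parameter}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs other than patterns are finite and simple. For $U\subseteq V(G)$,
let $N_G(U)$ be the set of vertices outside $U$ with a neighbor in $U$.
Let $\delta_G(U)$ be the set of edges with exactly one end in $U$, and
let $e_G(U)$ be the number of edges with at least one end in $U$. We
write $\kappa(G)$ for the vertex connectivity, with $\kappa(K_n)=n-1$.
Deleting one vertex or one edge lowers $\kappa$ by at most one, and every
vertex has degree at least $\kappa(G)$.

For $Z\subseteq V(G)$, the pair $(G,Z)$ is \emph{linked} if any
collection of disjoint pairs of vertices of $Z$ can be joined by disjoint
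paths with no internal vertex in $Z$. A \emph{separation} is a pair
$(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and
$B\setminus A$.

\begin{theorem}[Thomas and Wollan, \cite{TW}]\label{thm:tw}
Let $h\geq1$ and let $Z\subseteq V(G)$ with $|Z|\leq2h$. Suppose that
\begin{enumerate}
\item[(M1)] $e_G(V(G)\setminus Z)>5h\,|V(G)\setminus Z|$, and
\item[(M2)] every separation $(A,B)$ with $Z\subseteq A$ and
$|A\cap B|<|Z|$ satisfies $e_G(B\setminus A)\leq5h\,|B\setminus A|$.
\end{enumerate}
Then $(G,Z)$ is linked.
\end{theorem}

\begin{theorem}[Huck, \cite{Huck}]\label{thm:huck}
Every $(k+2)$-edge-connected graph is weakly $k$-linked.
\end{theorem}

\begin{theorem}[Jung, \cite{Jung}]\label{thm:jung}
Every $4$-connected nonplanar graph is $2$-linked.
\end{theorem}

Let $P$ have $h$ edges and no isolated vertex, and let $\tau$ be a
rooting in a graph $H$. The \emph{split graph} $H^\tau$ is obtained as
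follows. Delete the roots. Then, for each edge $e$ of $P$ and each end
$u$ of $e$, add a \emph{copy} $u_e$ of $\tau(u)$, adjacent exactly to the
non-root neighbors of $\tau(u)$. There are $2h$ copies, and no two are
adjacent.

To test whether $\tau$ has a $P$-linkage, try every choice of the edges
of $P$ that are realized by single edges of $H$. Delete their copies from
$H^\tau$, and ask for disjoint $u_e$--$v_e$ paths for the remaining edges
$e=uv$. By \cite{RS}, this takes time $f(h)\,n^{O(1)}$. Trying all
rootings tests $P$-linkedness in time $f(h)\,n^{O(h)}$. The edge-disjoint
paths algorithm of \cite{RS} likewise tests weak $k$-linkedness in time
$f(k)\,n^{O(k)}$.

Finally, we need a fact about separators of nearly minimum size. Fix a
graph $G$ and a nonempty set $B\subseteq V(G)$. A nonempty set $W$
\emph{avoids} $B$ if $W\cup N_G(W)$ is disjoint from $B$. In that case
$N_G(W)$ separates $W$ from $B$, so
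\begin{equation}\label{eq:avoid}
|N_G(W)|\geq\kappa(G).
\end{equation}
For a set $A$ avoiding $B$, let $\mu(A)$ be the minimum of $|N_G(W)|$
over all $W\supseteq A$ avoiding $B$. The function $W\mapsto|N_G(W)|$ is
submodular, so there is a unique maximal minimizer. We denote it by
$A^*$. The number $\mu(A)$ is the least size of a vertex set disjoint
from $A\cup B$ that separates $A$ from $B$. A vertex $v$ lies in $A^*$
exactly when $A\cup\{v\}$ avoids $B$ and $\mu(A\cup\{v\})=\mu(A)$. Thus
$A^*$ can be computed with maximum flows.

The next lemma is a form of Razgon's bound on important separators of
bounded excess \cite{Razgon}. We include the proof.

\begin{lemma}\label{lem:push}
If $U$ avoids $B$ and $|N_G(U)|\leq\kappa(G)+d$, then there is a nonempty
$A\subseteq U$ with $|A|\leq d+1$ such that $U\subseteq A^*$ and
$|N_G(A^*)|\leq|N_G(U)|$.
\end{lemma}

\begin{proof}
Start with a single vertex of $U$ as $A$. While $U\not\subseteq A^*$, add
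a vertex of $U\setminus A^*$ to $A$. Each addition strictly increases
$\mu(A)$. Throughout, $\kappa(G)\leq\mu(A)\leq|N_G(U)|$ by
\eqref{eq:avoid} and because $A\subseteq U$. Hence there are at most $d$
additions, and at the end $|N_G(A^*)|=\mu(A)\leq|N_G(U)|$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

Each algorithm lists polynomially many candidate sets, tests them, and
returns a smallest one that destroys the property. We must show that the
list contains an optimum. We first find, in the graph left by an optimum,
a part that can carry every routing through its boundary.

\subsection{A linked part with small boundary}

\begin{lemma}\label{lem:part}
Let $P$ have $h\geq1$ edges and no isolated vertex. Let $H$ have minimum
degree greater than $10h$, and let $\tau$ be a rooting of $P$ in $H$.
Then there is a nonempty set $U$ of non-roots such that $Z=N_H(U)$ has at
most $2h$ vertices and satisfies the following.
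\begin{enumerate}
\item[$(*)$] Let $(a_1,b_1),\ldots,(a_\ell,b_\ell)$ be pairs of vertices
of $Z$ with $a_i\neq b_i$. Suppose that each non-root occurs at most once
in this list, and that each root $\tau(u)$ occurs at most $\deg_P(u)$
times. Then $H$ has $a_i$--$b_i$ paths whose interiors are pairwise
disjoint subsets of $U$. Moreover, each of these paths that joins two
roots has an internal vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=H^\tau$, and call a set $W$ of non-roots \emph{dense} if
$e_J(W)>5h|W|$. The set $W_0$ of all non-roots is nonempty because
$|V(H)|>10h$. Every root has at least one copy, so every vertex of $W_0$
has degree greater than $10h$ in $J$. Hence $W_0$ is dense. Also
$|N_J(W_0)|\leq2h$.

Choose a dense set $U$ with $|N_J(U)|$ minimum, and put $Z'=N_J(U)$ and
$J'=J[U\cup Z']$. Then $U\neq\emptyset$ and $|Z'|\leq2h$. Every edge of
$J$ with an end in $U$ lies in $J'$, so $(J',Z')$ satisfies (M1). Now let
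$(A,B)$ be a separation of $J'$ with $Z'\subseteq A$ and
$|A\cap B|<|Z'|$. Then $B\setminus A\subseteq U$ and
$N_J(B\setminus A)\subseteq A\cap B$. By the choice of $U$, the set
$B\setminus A$ is not dense. This is (M2), so $(J',Z')$ is linked by
Theorem~\ref{thm:tw}.

The copies of a root all have the same neighbors. Therefore $Z'$ consists
of the non-roots in $Z$ together with all copies of the roots in $Z$. In
particular $|Z|\leq2h$. Given pairs as in $(*)$, represent the
occurrences of each root by different copies. This yields disjoint pairs
in $Z'$. Link them in $J'$ and replace each copy by its root. A path
between two copies has an internal vertex, since copies are nonadjacent.
\end{proof}

\subsection{Destroying $P$-linkedness}

\begin{proposition}\label{prop:pattern}
Let $P$ have $h\geq1$ edges and no isolated vertex. Some smallest set
destroying $P$-linkedness of $G$ has one of the following forms.
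\begin{enumerate}
\item[(a)] $(N_G(v)\setminus Z)\cup Y$, where $v$ is a vertex and
$|Z|,|Y|\leq10h$.
\item[(b)] $Y\cup N_{G'}(A^*)$, where $G'=G-(Z\cup Y)$, the set $A^*$ is
formed in $G'$ with respect to a set $B$, and $|Z|,|Y|,|B|\leq2h$ and
$|A|\leq2h+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=\kappa(G)$. Deleting a suitable set of $\kappa$ vertices
leaves either a disconnected graph or a single vertex. Neither is
$P$-linked, because $P$ has an edge. Let $X$ be an optimum and put
$H=G-X$. Then $|X|\leq\kappa$, and $H$ is nonempty.

Suppose first that some vertex $v$ has degree at most $10h$ in $H$. Put
$Z=N_H(v)$ and $Y=X\setminus N_G(v)$. Then
$X=(N_G(v)\setminus Z)\cup Y$, and
\[
|Y|=|X|-\deg_G(v)+|Z|\leq|Z|\leq10h.
\]
So $X$ has form (a).

From now on assume that $H$ has minimum degree greater than $10h$. Then
$|V(H)|\geq|V(P)|$, so some rooting $\tau$ has no $P$-linkage in $H$. Let
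$T$ be its set of roots, and take $U$ and $Z$ from Lemma~\ref{lem:part}.
If $T\subseteq Z$, then applying $(*)$ to the pairs $(\tau(u),\tau(v))$
with $uv\in E(P)$ gives a $P$-linkage in $H$. Hence $B=T\setminus Z$ is
nonempty.

Put $Y=X\setminus N_G(U)$, so that $N_G(U)=Z\cup(X\setminus Y)$. The set
$U$ avoids $B$ in $G$. By \eqref{eq:avoid},
\[
\kappa\leq|Z|+|X|-|Y|,
\]
and so $|Y|\leq|Z|\leq2h$. In $G'=G-(Z\cup Y)$, the set $U$ still avoids
$B$, and $N_{G'}(U)=X\setminus Y$. Moreover,
\[
|N_{G'}(U)|\leq\kappa-|Y|\leq\kappa(G')+|Z|.
\]
Lemma~\ref{lem:push}, applied in $G'$, gives a set $A$ with
$|A|\leq2h+1$ such that $U'=A^*$ contains $U$ and
$|N_{G'}(U')|\leq|X\setminus Y|$. Put
\[
X'=Y\cup N_{G'}(U').
\]
Then $X'$ has form (b) and $|X'|\leq|X|$. We record three facts:
\begin{equation}\label{eq:facts}
T\cap(U'\cup X')=\emptyset,\qquad
N_G(U')\setminus X'\subseteq Z,\qquad
U\cup X\subseteq U'\cup X'.
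\end{equation}
The first holds because $U'$ avoids $B$ in $G'$, the roots outside $B$
lie in $Z$, and $Y\subseteq X$ contains no root. The second follows from
the definitions of $G'$ and $X'$. For the third, every vertex of
$X\setminus Y$ has a neighbor in $U\subseteq U'$, and therefore lies in
$U'\cup N_{G'}(U')$.

It remains to show that $X'$ destroys $P$-linkedness. By
\eqref{eq:facts}, $\tau$ is a rooting in $G-X'$. Suppose that it has a
$P$-linkage $(L_e:e\in E(P))$ there. Orient each path arbitrarily. If
$L_e$ meets $U'$, let $a_e$ be the vertex just before its first vertex in
$U'$, and let $b_e$ be the vertex just after its last vertex in $U'$.
These vertices exist because no root lies in $U'$. They are distinct, and
they lie in $Z$ by \eqref{eq:facts}.

Discard the edges and internal vertices of each subpath from $a_e$ to
$b_e$. Everything that remains of the linkage is disjoint from
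$U'\cup X'$, and so lies in $H-U$ by \eqref{eq:facts}. A non-root lies on
at most one path of the linkage, and a root $\tau(u)$ lies on exactly
$\deg_P(u)$ of them. Hence $(*)$ applies to the pairs $(a_e,b_e)$. It
supplies replacements in $H$ for the discarded subpaths, with disjoint
interiors in $U$.

The resulting paths are internally disjoint and have no root as an
internal vertex. Every modified path has an internal vertex, so the paths
are also distinct. They form a $P$-linkage for $\tau$ in $H$, contrary to
the choice of $\tau$.
\end{proof}

There are $n^{O(h)}$ choices for the vertex and sets in (a) and (b), and
each candidate can be computed in polynomial time. Testing all candidates
proves the first part of Theorem~\ref{thm:unit} for patterns without
isolated vertices.

Now let $P$ consist of such a pattern $P_0$ and $m$ isolated vertices. We
claim that a graph $H$ is $P$-linked if and only if no set of at most $m$
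vertices destroys $P_0$-linkedness of $H$. If there is no such set, then
$|V(H)|\geq|V(P_0)|+m$, and we can link any rooting after deleting the
$m$ isolated roots. Conversely, let $H$ be $P$-linked and let
$|X|\leq m$. Then $H-X$ has at least $|V(P_0)|$ vertices. Every rooting
of $P_0$ in $H-X$ extends to a rooting of $P$ whose isolated roots cover
$X$, so it has a $P_0$-linkage in $H-X$. This proves the claim.

Consequently, a set destroys $P$-linkedness of $G$ exactly when it can be
extended by at most $m$ vertices to a set destroying $P_0$-linkedness. We
obtain an optimum for $P$ by removing $m$ vertices from an optimum for
$P_0$, or all its vertices if it has fewer than $m$.

\subsection{Destroying weak linkedness}

For edge-disjoint paths the boundary consists of edges, and vertices of
small degree need no separate treatment.

\begin{proposition}\label{prop:weak}
Let $k\geq2$ and $|V(G)|\geq2$. Some smallest vertex set destroying weak
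$k$-linkedness of $G$ has the form $Y\cup N_{G'}(A^*)$. Here
$G'=(G-F)-Y$ for an edge set $F$ and a vertex set $Y$, the set $A^*$ is
formed in $G'$ with respect to a set $B$, and
\[
|F|,|Y|\leq2k+2,\qquad |B|\leq4k+2,\qquad |A|\leq2k+3.
\]
\end{proposition}

\begin{proof}
Neither a disconnected graph nor $K_2$ is weakly $k$-linked. So an
optimum $X$ exists, and $|X|\leq\kappa=\kappa(G)$. Put $H=G-X$. Fix $k$
terminal pairs that cannot be joined by edge-disjoint paths in $H$, and
let $T$ be the set of terminals.

Choose an inclusion-minimal nonempty set $U\subseteq V(H)$ with
$|\delta_H(U)|\leq2k+2$. Such a set exists because $V(H)$ qualifies.
Suppose that $U$ splits into nonempty parts $U_1,U_2$ with at most $k+1$
edges between them. Then
\[
|\delta_H(U_1)|+|\delta_H(U_2)|\leq|\delta_H(U)|+2(k+1)\leq4k+4,
\]
so one of the parts contradicts minimality. Thus $H[U]$ is a single
vertex or is $(k+2)$-edge-connected. By Theorem~\ref{thm:huck} it is
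weakly $k$-linked. In particular, $T\not\subseteq U$.

Put
\[
F=\delta_H(U),\qquad B=(T\setminus U)\cup N_H(U),\qquad
Y=X\setminus N_G(U).
\]
The set $B$ is nonempty and has at most $4k+2$ vertices. In both $G-F$
and $G'=(G-F)-Y$, the set $U$ avoids $B$ and has neighborhood
$X\setminus Y$. By \eqref{eq:avoid},
$\kappa-|F|\leq\kappa(G-F)\leq|X|-|Y|$, so $|Y|\leq|F|$. Also
\[
|N_{G'}(U)|\leq\kappa-|Y|\leq\kappa(G')+|F|.
\]
Lemma~\ref{lem:push} gives $A$ with $|A|\leq2k+3$ such that $U'=A^*$
contains $U$ and $X'=Y\cup N_{G'}(U')$ has size at most $|X|$. As before,
$U\cup X\subseteq U'\cup X'$. Since $U'$ avoids $B$ in $G'$, no terminal
lies in $X'$, and every terminal in $U'$ lies in $U$. Every edge of
$G-X'$ with exactly one end in $U'$ belongs to $F$, and that end lies in
$U$.

Suppose that the terminal pairs can be joined by edge-disjoint paths in
$G-X'$. For each path that meets $U'$, its first and last vertices in
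$U'$ lie in $U$, by the preceding observations. Discard the subpath
between these two vertices. Every remaining edge lies in $H$ and has an
end outside $U$. Since $H[U]$ is weakly $k$-linked, we can replace the
discarded subpaths by edge-disjoint paths in $H[U]$. This joins the
terminal pairs by edge-disjoint paths in $H$, a contradiction. Hence $X'$
is an optimum of the required form.
\end{proof}

Enumerating $F$, $Y$, $B$ and $A$ gives $n^{O(k)}$ candidates. Testing
them completes the proof of Theorem~\ref{thm:unit}.

\section{Hardness}\label{sec:hardness}

We prove Theorem~\ref{thm:weighted} by a reduction from vertex cover,
which is NP-hard \cite{Karp}. We prove Theorem~\ref{thm:parameter} by a
reduction from clique, which is $\mathrm W[1]$-hard when parameterized by
the clique size \cite{DF}.

\subsection{Adding universal vertices}

For $k\geq2$, let $H^{+}$ be obtained from a graph $H$ by adding $2k-4$
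\emph{universal} vertices, each adjacent to all other vertices.

\begin{lemma}\label{lem:universal}
Let $H$ be $4$-connected with at least seven vertices. Then $H^{+}$ is
$k$-linked if and only if $H$ is $2$-linked.
\end{lemma}

\begin{proof}
If two pairs cannot be linked in $H$, use the universal vertices as the
other $2k-4$ terminals. These $k$ pairs cannot be linked in $H^+$.

Conversely, let $H$ be $2$-linked, and take $k$ disjoint pairs in $H^+$.
Suppose that $p$ of them lie in $H$ and that $q$ have exactly one vertex
in $H$. Each pair containing a universal vertex is joined by an edge.
Exactly $2p+q-4\geq0$ universal vertices are not terminals, and each of
them can link any one pair. We are done if $p+q\geq4$. Otherwise it
suffices to link some $4-p-q$ of the $p$ pairs inside $H$, avoiding the
other terminals. There are four possibilities for $(p,q)$.

For $(2,0)$, use that $H$ is $2$-linked. For $(1,2)$ and $(2,1)$, we need
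one path avoiding at most three vertices, and $4$-connectivity provides
it. For $(3,0)$, take a component of the graph obtained from $H$ by
deleting the six terminals. It is adjacent to at least four terminals,
and hence to both members of some pair. It therefore links that pair.
\end{proof}

\subsection{Vertex deletion with costs}

Let $\Gamma$ be a graph with vertices $v_1,\ldots,v_N$ and at least one
edge, and put $m=N+3$. Take two wheels with rims $a_1\ldots a_m$ and
$b_1\ldots b_m$, and add the edges $a_ib_i$. The resulting graph $\Pi$ is
planar. It has $m$ quadrilateral faces $\phi_i=a_ia_{i+1}b_{i+1}b_i$,
with indices modulo $m$, and all its other faces are triangles.

The graph $\Pi$ is $4$-connected. Indeed, delete at most three vertices.
If each wheel loses at most two, then both wheels remain connected and
some edge $a_ib_i$ survives. Otherwise one wheel is intact. Every
surviving rim vertex of the other wheel is adjacent to it, and the hub of
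that other wheel, if it survives, has a surviving neighbor.

Form $H$ from the disjoint union of $\Pi$ and $\Gamma$ by joining each
$v_i$ to the four vertices of $\phi_i$. For every
$X\subseteq V(\Gamma)$, the graph $H-X$ is $4$-connected, since each of
its vertices outside $\Pi$ has four neighbors in $\Pi$.

\begin{lemma}\label{lem:cover}
For $X\subseteq V(\Gamma)$, the graph $H-X$ fails to be $2$-linked if and
only if $X$ is a vertex cover of $\Gamma$.
\end{lemma}

\begin{proof}
If $X$ is a vertex cover, draw each surviving $v_i$ inside $\phi_i$. This
embeds $H-X$ in the plane with $\phi_m$ as a face. The two pairs of
opposite corners of $\phi_m$ cannot be joined by disjoint paths.

Suppose instead that an edge $v_iv_j$ survives. Since $\Pi$ is
$3$-connected, its faces are the same in every plane embedding, by
Whitney's theorem. In an embedding of $H-X$, the vertex $v_i$ would lie
in $\phi_i$, the only face of $\Pi$ incident with its four neighbors in
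$\Pi$. Similarly $v_j$ would lie in $\phi_j$, and the edge $v_iv_j$ could
not be drawn. Thus $H-X$ is nonplanar, and it is $2$-linked by
Theorem~\ref{thm:jung}.
\end{proof}

Let $G=H^+$. Give cost one to each vertex of $\Gamma$ and cost $N+1$ to
every other vertex. By Lemmas~\ref{lem:universal} and~\ref{lem:cover}, a
set $X\subseteq V(\Gamma)$ destroys $k$-linkedness of $G$ exactly when it
is a vertex cover. In particular, $G$ is $k$-linked, and $V(\Gamma)$ is a
solution of cost $N$. No optimum therefore contains a vertex of cost
$N+1$, and the minimum cost equals the vertex cover number of $\Gamma$.
This proves Theorem~\ref{thm:weighted}.

\subsection{Patterns of unbounded size}

Let $(\Gamma,c)$ be an instance of the clique problem. By adding
universal vertices to $\Gamma$, we may assume that $c$ is a positive
multiple of four. Put
\[
m=\binom c2,\qquad \alpha=cm,\qquad w=m^2-1.
\]
The pattern $P$ consists of $m/2$ disjoint pairs of vertices, each joined
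by $\alpha$ parallel edges. Its size depends only on $c$.

The graph $G$ contains a clique $K$. This clique is the disjoint union of
a set $C_x$ of $w$ vertices for each $x\in V(\Gamma)$, and a set $D$ of
$m(\alpha+1)$ vertices. For each edge $xy$ of $\Gamma$, add an
\emph{edge vertex} whose neighborhood is $C_x\cup C_y$. We show that $G$
is $P$-linked if and only if $\Gamma$ has no clique of size $c$.

Suppose that $\Gamma$ has a clique $S$ of size $c$. Its edges decompose
into perfect matchings, each of even size $c/2$. They can therefore be
arranged in $m/2$ pairs of vertex-disjoint edges. Root the pairs of $P$
at the corresponding pairs of edge vertices. The two roots of a pair are
nonadjacent and have no common neighbor. Every path between them thus has
at least two internal vertices in $\bigcup_{x\in S}C_x$. A $P$-linkage
would need $\alpha m=cm^2$ vertices of this set, which has only
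$cw<cm^2$. So $G$ is not $P$-linked.

Now suppose that $\Gamma$ has no clique of size $c$. We claim that any
$j$ edges of $\Gamma$, where $1\leq j\leq m$, with $v$ endpoints in total
satisfy
\begin{equation}\label{eq:hall}
wv-m\geq\alpha j.
\end{equation}
There are three cases.
\begin{itemize}
\item If $v\leq c-1$, then $j\leq v(c-2)/2$. Hence
$\alpha j\leq vm^2-vmc/2\leq vm^2-v-m=wv-m$.
\item If $v=c$, then $j\leq m-1$. Hence
$\alpha j\leq cm^2-cm\leq cm^2-c-m=wv-m$.
\item If $v\geq c+1$, then
$wv-m\geq cm^2+(m^2-m-c-1)\geq cm^2\geq\alpha j$.
\end{itemize}

Take any rooting of $P$ in $G$. It has $m$ roots, so \eqref{eq:hall}
shows that any $j$ roots that are edge vertices have at least $\alpha j$
non-root neighbors in total. By Hall's theorem, we can assign $\alpha$
non-root neighbors to each such root, with all assigned vertices
distinct. They lie in $K\setminus D$. To each root in $K$, assign
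$\alpha$ non-root vertices of $D$, again all distinct. For each pair of
$P$, match the vertices assigned to one root with those assigned to the
other. Since $K$ is a clique, this gives $\alpha$ paths of length three
between the two roots. Together these paths form a $P$-linkage.

The construction takes polynomial time, and $|E(P)|=cm^2/2$ depends only
on $c$. An algorithm as in Theorem~\ref{thm:parameter} would therefore
make the clique problem fixed-parameter tractable. This proves
Theorem~\ref{thm:parameter}.

\section*{AI disclosure}
The results and the text of this paper were produced by an AI model.

\end{document}
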